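\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Convexity and the degree formula]{Convexity and the degree formula for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
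\maketitle

\section{Introduction}

A non-zero meromorphic modular form of weight $k$ for $\Sl_2(\Z)$ has $k/12$ more zeros than poles, provided that the elliptic points are suitably weighted and the cusp is counted. Bruinier \cite{Br} proved the corresponding formula for $\Orth(2,p)$, where the boundary no longer contributes. He also showed that the logarithm of the Petersson norm of a modular form is integrable. This note gives short proofs of both results.

\medskip

Let $L$ be an even lattice of signature $(2,p)$, $p\geq 1$, with quadratic form $Q(x)=\frac12(x,x)$. Put $V=L\otimes\R$. The word \emph{rational} will refer to $L\otimes\Q$. Let $r\leq 2$ be the Witt rank of $L$, that is, the largest dimension of a rational isotropic subspace. The identity component $G^0$ of $\Orth(V)$ acts transitively on each of the two components of
\[
\{[Z]\in P(V\otimes\C);\; (Z,Z)=0,\ (Z,\bar Z)>0\}.
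\]
Fix a component $\calH$ and a subgroup $\Gamma$ of finite index in $\Orth(L)\cap G^0$ acting freely on it. The manifold $Y_\Gamma=\Gamma\bs\calH$ is compact exactly when $r=0$.

By a \emph{modular form} of weight $k\in\Z$ and character $\chi$ we mean a non-zero meromorphic function $F$ on the cone over $\calH$ with
\[
F(cZ)=c^{-k}F(Z),\qquad F(\gamma Z)=\chi(\gamma)F(Z)\qquad (c\in\C^\times,\ \gamma\in\Gamma).
\]
No condition at the boundary will be needed, and we call $F$ holomorphic if it has no poles over $\calH$. Characters are taken to be unitary, so that the Petersson norm
\[
\|F(Z)\|^2=|F(Z)|^2(Z,\bar Z)^k
\]
is a function on $Y_\Gamma$. (The remark in section \ref{sect5} extends Theorem \ref{degree} to all homomorphisms $\chi:\Gamma\to\C^\times$.) With $d^c=\frac{1}{4\pi i}(\partial-\bar\partial)$, the Chern form $\Omega=-dd^c\log(Z,\bar Z)$ is a $G^0$-invariant K\"ahler form on $\calH$. For a divisor $D$ on $Y_\Gamma$ we put
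\[
\deg_{Y_\Gamma}(D)=\int_D\Omega^{p-1},\qquad \vol(Y_\Gamma)=\int_{Y_\Gamma}\Omega^p .
\]

\begin{thm}\label{degree}
Let $r<p$, and let $F$ be a meromorphic modular form for $\Gamma$ of weight $k$ and any character. Then the integral defining the degree of $\div(F)$ converges absolutely, and
\[
\deg_{Y_\Gamma}(\div(F))=k\vol(Y_\Gamma).
\]
\end{thm}

This is Theorem 1 of \cite{Br}, together with the case $(p,r)=(3,2)$, which is left as a question there. We deduce it in section \ref{sect5} from the next statement, which is Theorem 2 of \cite{Br} and is proved in section \ref{sect4}.

\begin{thm}\label{integrable}
Under the same assumptions, $\log\|F\|\in L^1(Y_\Gamma,\Omega^p)$.
\end{thm}

The forms $\Delta(\tau)$ and $\Delta(\tau_1)\Delta(\tau_2)$ show that both theorems fail for $r=p$.

In \cite{Br} the Baily--Borel compactification and the divisor of $F$ are resolved by Hironaka's theorem, and the resulting charts are described by the curve lemma. The degree formula then requires estimates for three kinds of boundary integrals. A second approach works on a toroidal compactification \cite{AMRT}, where the Petersson metric is good in the sense of Mumford \cite{Mu}, and identifies degrees with intersection numbers. In that setting Bruinier and Zemel obtain integrability and the Green equation for the Green functions of Heegner divisors whenever $r<p$ (\cite{BZ}, Theorem 4.19). The intersection-theoretic form of the degree formula is used by Li and Wang \cite{LW}, also for $(p,r)=(3,2)$. We therefore claim novelty for the proof, and not for this additional case.

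Our argument has two steps. First, in a tube domain with coordinate $X+iY$, the mean of $\log|F|$ over $X$ is a convex function of $Y$ when $F$ is holomorphic. This forces the mean of $\bigl|\log\|F\|\bigr|$ to be $O(|Y|)$, however the zeros of $F$ are placed, and $|Y|$ is integrable over a Siegel set. Second, we apply the Poincar\'e--Lelong formula on $\calH$ to the $G^0$-translates of one test function and average over $\Gamma\bs G^0$. This gives the degree formula as an exact identity, and no boundary integral appears.

We use no resolution of singularities, curve lemma, toroidal compactification or theory of singular metrics. The arithmetic input is classical reduction theory, on which the compactifications are themselves built. The Baily--Borel embedding serves only to write a meromorphic form as a quotient of holomorphic ones.

The individual tools are well known. Convexity of such means is classical in the theory of entire functions (see Ronkin \cite{Ro}). The upper bound in Lemma \ref{convex} is a variant of Koecher's argument \cite{Ko}. Averaging over the group is a standard device of integral geometry \cite{Sa}, and an unfolded Poincar\'e--Lelong formula is used for zeros of modular forms in \cite{Ms}, section 10.

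\section{Preliminaries}\label{sect2}

In this section and the next we assume $0<r<p$. For non-negative functions, $f\ll g$ means that $f\leq Cg$ with a constant $C>0$.

Choose rational isotropic vectors $z,z'$ with $(z,z')=1$. Their orthogonal complement $W\subset V$ has signature $(1,p-1)$. We fix an auxiliary Euclidean norm $|\cdot|$ on $W$. For one component $\calC$ of the cone $\{Y\in W;\;Q(Y)>0\}$, the map $Z\mapsto[Z+z'-Q(Z)z]$ identifies the tube $W+i\calC$ with $\calH$. We write $Z=X+iY$ and abbreviate $F(Z+z'-Q(Z)z)$ to $F(Z)$. Then
\begin{equation}\label{tube}
\|F(Z)\|^2=|F(Z)|^2(4Q(Y))^k,\qquad \Omega^p=\mathrm{const}\cdot\frac{dX\,dY}{Q(Y)^p}.
\end{equation}
An element of $G^0$ preserving the line $\R z$ acts by $Z\mapsto hZ+b$, where $b\in W$ and $h$ is a similitude of $(W,Q)$ preserving $\calC$.

The group $\Gamma$ contains the translations by a lattice $\Lambda\subset W$. Its subgroup $\Gamma_W$ fixing $z$ and $z'$ is an arithmetic subgroup of $\SO(W)$ and acts linearly on the tube. The orbits of $\Gamma_W$ approach every isotropic ray: for $Y\in\calC$ and every non-zero isotropic $\lambda\in\overline\calC$,
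\begin{equation}\label{limit}
t_n\gamma_nY\longrightarrow\lambda\qquad\text{for suitable $\gamma_n\in\Gamma_W$ and $t_n>0$.}
\end{equation}
Indeed, for $p\geq3$ the group $\Gamma_W$ has finite covolume on the hyperbolic space $\calC/\R_{>0}$ by \cite{BH}, and the limit set of such a group is the whole sphere at infinity (\cite{Ra}, Chapter 12). For $p=2$ the plane $W$ has no rational isotropic line, since $r=1$. Pell's equation then gives an element of $\Gamma_W$ of infinite order, and we take its positive or negative powers.

The following lemma records what we need about Siegel sets.

\begin{lem}\label{siegel}
There are a compact set $\calX\subset W$, a closed set $\calY\subset\calC$, and finitely many rational $g_j\in G^0$ such that $\calH=\bigcup_j\Gamma g_j(\calX+i\calY)$ and
\begin{enumerate}
\item[a)] $\calY\subset Y_1+\overline\calC$ for some $Y_1\in\calC$,
\item[b)] $\int_\calY |Y|\,Q(Y)^{-p}\,dY<\infty$.
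\end{enumerate}
\end{lem}

\begin{proof}
If $r=2$, choose rational isotropic $w,w'\in W$ with $(w,w')=1$ and $Y_0:=w+w'\in\calC$. If $r=1$, put $w=w'=0$ and take any $Y_0\in\calC$ with $Q(Y_0)=1$. The stabilizer $P\subset\SO(V)$ of $\R z$ and $\R z+\R w$ is a minimal rational parabolic subgroup. Its split component $A$ consists of the maps
\[
(z,z',w,w')\longmapsto(sz,\,s^{-1}z',\,tw,\,t^{-1}w')\qquad(s,t>0),
\]
extended by the identity on the orthogonal complement. The simple roots are $s$ if $r=1$, and $s/t$ and $t$ if $r=2$. Let $A_c\subset A$ be the set where they are at least $c$. The Cartan involution at $iY_0$ interchanges $z$ with $z'$ and $w$ with $w'$, so it preserves $A$.

In this situation Borel's covering theorem (\cite{Bo}, Th\'eor\`eme 13.1; see also \cite{Or}, section 2.4) provides $0<c\leq1$, a compact set $\omega\subset P\cap G^0$, and finitely many rational $g_j\in G^0$ with\footnote{The theorem is stated for $\SO(V)$, which has two components. Let $e$ be $-1$ on $z,z'$ and $+1$ on $W$. This rational element of $P$ lies outside $G^0$ and commutes with $A$ and the Cartan involution. So we may replace any $g_j\notin G^0$ by $g_je$, and $\omega$ by $\omega\cup e\omega e$.}
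\[
\calH=\bigcup_j\Gamma g_j\,\omega A_c\cdot iY_0 .
\]
Here $A_c\cdot iY_0=iB$, where
\[
B=\begin{cases}\{sY_0;\; s\geq c\},&\text{if $r=1$,}\\
\{y_1w+y_2w';\; y_2\geq c,\ y_1\geq c^2y_2\},&\text{if $r=2$,}\end{cases}
\]
with $y_1=st$ and $y_2=s/t$. The elements of $\omega$ act by $Z\mapsto hZ+b$, where $b$ runs through a compact set $\calX$, and $h$ runs through a compact set of similitudes preserving $\calC$ and $\R w$. Let $\calY$ be the union of the sets $hB$.

We have $B\subset c^3Y_0+\overline\calC$. The vectors $c^3hY_0$ form a compact subset of $\calC$, so they lie in $Y_1+\calC$ for a small positive multiple $Y_1$ of $Y_0$. This gives a).

Let $\pi$ be the Euclidean orthogonal projection of $W$ with kernel $\R w$. On $B$ we have
\[
|\pi Y|\gg1\qquad\text{and}\qquad Q(Y)\gg|Y|\,|\pi Y| .
\]
For $r=1$ this is clear. For $r=2$ it holds because $Q(Y)=y_1y_2$, $|Y|\ll y_1$, and $|\pi Y|$ is a positive constant times $y_2$. The maps $h$ change $Q(Y)$, $|Y|$ and $|\pi Y|$ by factors bounded above and below, so both estimates persist on $\calY$. Hence, for some $\eps>0$,
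\[
\int_\calY\frac{|Y|\,dY}{Q(Y)^p}\ll\int_{|\pi Y|\geq\eps}|Y|^{1-p}\,|\pi Y|^{-p}\,dY
=\mathrm{const}\cdot\int_\eps^\infty\frac{d\rho}{\rho^{p}}<\infty .
\]
The equality follows from polar coordinates on $\pi W$, with $\rho=|\pi Y|$. If $r=2$, one first integrates along $\R w$, using $\int_\R(y^2+\rho^2)^{(1-p)/2}dy=\mathrm{const}\cdot\rho^{2-p}$, which is valid since $p>2$.
\end{proof}

As $|Y|\gg1$ on $\calY$, the lemma also shows that $\vol(Y_\Gamma)$ is finite. Next we recall how denominators are cleared.

\begin{lem}\label{quotient}
For every effective divisor $D$ on $Y_\Gamma$ there is a holomorphic modular form $H$ with $\div(H)\geq D$. Hence every meromorphic modular form is a quotient of two holomorphic ones.
\end{lem}

\begin{proof}
By \cite{BB}, Theorem 10.11, suitable holomorphic forms $E_0,\dots,E_N$ of equal weight and trivial character embed $Y_\Gamma$ in projective space. The image is the complement, in a projective variety $X_\Gamma$, of a subvariety of dimension $r-1$. The support of $D$ has pure dimension $p-1>r-1$. Its closure is therefore analytic by the Remmert--Stein theorem, and algebraic by Chow's theorem (\cite{De}, Chapter II). So $D$ has finitely many components, and some homogeneous polynomial $R$ vanishes on all of them but not on $X_\Gamma$. Take for $H$ a high power of $R(E_0,\dots,E_N)$. If $D$ is the polar divisor of $F$, then $FH$ is holomorphic and $F=FH/H$.
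\end{proof}

\section{The convexity lemma}\label{sect3}

The next lemma is the only information about behavior at the boundary that we use.

\begin{lem}\label{convex}
Let $v\not\equiv-\infty$ be a plurisubharmonic function on $W+i\calC$ which is invariant under $\Lambda$ and $\Gamma_W$, and put
\[
M(Y)=\int_{W/\Lambda}v(X+iY)\,dX .
\]
Then for every $Y_1\in\calC$ we have $|M(Y)|\ll|Y|$ on $Y_1+\overline\calC$.
\end{lem}

\begin{proof}
The function $X+iY\mapsto M(Y)$ is an average of translates of $v$ over a compact torus, so it is plurisubharmonic. It is not identically $-\infty$, because $v$ is locally integrable. A plurisubharmonic function that does not depend on $X$ is convex in $Y$: if it is smooth, its Levi form is a quarter of its Hessian in $Y$, and the general case follows by smoothing (\cite{De}, Chapter I, \S5). Thus $M$ is a finite convex function on $\calC$, and in particular continuous. It is also $\Gamma_W$-invariant, since $\Gamma_W$ acts on $W/\Lambda$ by measure preserving automorphisms.

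Let $Y\in\calC$, let $\lambda\in\overline\calC$ be non-zero and isotropic, and choose $t_n,\gamma_n$ as in \eqref{limit}. Then $t_n\to0$, because $t_n^2Q(Y)\to Q(\lambda)=0$. Continuity, convexity and invariance give
\[
M(Y+\lambda)=\lim_{n\to\infty}M\bigl((1-t_n)Y+t_n\gamma_nY\bigr)\leq M(Y).
\]
Every element of $\overline\calC$ is a sum of isotropic elements of $\overline\calC$. Hence $M\leq M(Y_1)$ on $Y_1+\overline\calC$.

On the other hand, $M$ is bounded below on all of $\calC$ by an affine function, as is every finite convex function. Since $|Y|\gg1$ on $Y_1+\overline\calC$, the two bounds prove the lemma.
\end{proof}

\section{Integrability of the logarithm of the Petersson norm}\label{sect4}

\begin{proof}[Proof of Theorem \ref{integrable}]
The function $\log\|F\|$ is locally integrable, which settles the compact case $r=0$. Let $r>0$. By Lemma \ref{quotient} we may assume that $F$ is holomorphic. It suffices to prove integrability over each set $g_j(\calX+i\calY)$ of Lemma \ref{siegel}. Replacing $F$, $\Gamma$, $L$ by $F\circ g_j$, $g_j^{-1}\Gamma g_j$, $g_j^{-1}L$, which does not change $L\otimes\Q$, we are reduced to the set $\calX+i\calY$.

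The functions $\log|F|$ and $\log^+|F|=\max(\log|F|,0)$ are plurisubharmonic on the tube. They are invariant under $\Lambda$ and $\Gamma_W$, because $\|F\|$ and $Q(Y)$ are. By \eqref{tube},
\[
\bigl|\log\|F\|\bigr|\leq 2\log^+|F|-\log|F|+\tfrac{|k|}{2}\,\bigl|\log(4Q(Y))\bigr| .
\]
On $\calY\subset Y_1+\overline\calC$ we have $Q(Y_1)\leq Q(Y)\ll|Y|^2$, so the last term is $\ll|Y|$. Applying Lemma \ref{convex} to the other two terms, we get
\[
\int_{W/\Lambda}\bigl|\log\|F(X+iY)\|\bigr|\,dX\ll|Y|\qquad(Y\in\calY).
\]
Finitely many fundamental domains of $\Lambda$ cover $\calX$. Therefore \eqref{tube} and Lemma \ref{siegel}b give
\[
\int_{\calX+i\calY}\bigl|\log\|F\|\bigr|\,\Omega^p\ll\int_\calY\frac{|Y|\,dY}{Q(Y)^p}<\infty.\qedhere
\]
\end{proof}

\section{The degree formula by averaging}\label{sect5}

For a function $f$ on $\calH$ and $g\in G^0$, put $f_g(Z)=f(g^{-1}Z)$. The group $G^0$ is unimodular and acts transitively with compact stabilizers. So we can normalize its Haar measure by requiring that $\int_{G^0}f_g(Z)\,dg=\int_\calH f\,\Omega^p$ for all $f\in C_c(\calH)$ and all $Z\in\calH$.

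Let $\calF\subset\calH$ be a Borel set meeting every $\Gamma$-orbit exactly once. If $f\in C_c(\calH)$ is non-negative and $\mu$ is a positive $\Gamma$-invariant Radon measure on $\calH$, then Tonelli's theorem gives
\begin{equation}\label{unfold}
\int_{\Gamma\bs G^0}\int_\calH f_g\,d\mu\,dg
=\int_\calF\int_{\Gamma\bs G^0}\sum_{\gamma\in\Gamma}f_{\gamma g}(Z)\,dg\,d\mu(Z)
=\mu(\calF)\int_\calH f\,\Omega^p .
\end{equation}
By linearity, \eqref{unfold} also holds, with absolute convergence, for real $f$ and signed $\mu$ with $|\mu|(\calF)<\infty$.

\begin{proof}[Proof of Theorem \ref{degree}]
Put $u=\log\|F\|^2$, and let $D$ be the divisor of $F$ on $\calH$. The Poincar\'e--Lelong formula (\cite{De}, Chapter III) is the identity of currents
\begin{equation}\label{pl}
dd^cu=\delta_D-k\Omega
\end{equation}
on $\calH$. The current $d^cu$ descends to $Y_\Gamma$. If $r=0$, then $Y_\Gamma$ is compact, and the theorem follows by pairing \eqref{pl} on $Y_\Gamma$ with the closed form $\Omega^{p-1}$.

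Let $r>0$. Divisors and weights are additive, so by Lemma \ref{quotient} we may assume that $F$ is holomorphic. Choose $\varphi\in C_c^\infty(\calH)$ with $\varphi\geq0$ and $\int_\calH\varphi\,\Omega^p=1$. Define $\psi\in C_c^\infty(\calH)$ by
\[
\psi\,\Omega^p=dd^c\varphi\wedge\Omega^{p-1}.
\]
Then $\int_\calH\psi\,\Omega^p=0$ by Stokes' theorem. Since $G^0$ acts holomorphically and preserves $\Omega$, evaluating \eqref{pl} on $\varphi_g\,\Omega^{p-1}$ yields
\[
\int_D\varphi_g\,\Omega^{p-1}=k\int_\calH\varphi_g\,\Omega^p+\int_\calH\psi_g\,u\,\Omega^p\qquad(g\in G^0).
\]
Integrate over $g\in\Gamma\bs G^0$, and apply \eqref{unfold} to the three invariant measures $\delta_D\wedge\Omega^{p-1}$, $\Omega^p$ and $u\,\Omega^p$. The first two are positive, and the third has finite total variation on $\calF$ by Theorem \ref{integrable}. We obtain
\[
\deg_{Y_\Gamma}(\div(F))=k\vol(Y_\Gamma)+\int_{Y_\Gamma}u\,\Omega^p\cdot\int_\calH\psi\,\Omega^p=k\vol(Y_\Gamma).
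\]
In particular the left hand side, which is the mass of a positive measure, is finite.
\end{proof}

\begin{rem*}
Theorem \ref{degree} remains true if $\chi$ is any homomorphism $\Gamma\to\C^\times$. For $r=0$ the proof is unchanged: $u\circ\gamma-u$ is constant, so $d^cu$ still descends to $Y_\Gamma$. For $0<r<p$ no new characters arise. In that case $\Gamma$ is an irreducible lattice in a semisimple group of real rank two, so its abelianization is finite (\cite{Ma}, Chapter IV).
\end{rem*}

We also recover the corollary that concludes \cite{Br}.

\begin{cor}
If $r<p$, then every divisor on $Y_\Gamma$ has finite degree, and linearly equivalent divisors have equal degrees.
\end{cor}

\begin{proof}
Finiteness is clear for $r=0$, and otherwise follows from Lemma \ref{quotient} and Theorem \ref{degree}. The second assertion is the case $k=0$ of Theorem \ref{degree}.
\end{proof}

\end{document}
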